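\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\swapnumbers
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\fold}{fold}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fb}{\breve F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Sc}{\mathcal S}
\newcommand{\af}{\mathfrak a}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\Pib}{\overline{\Pi}}

\title[ADLV via folding]{On the geometry of affine Deligne--Lusztig varieties via folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

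\begin{document}

\begin{abstract}
We give a short proof of Hamacher's theorem on the dimension, the top-dimensional irreducible components and the connected components of affine Deligne--Lusztig varieties of very special level. The first two are read off from Mirkovi\'c--Vilonen cycles by a fixed point argument in a Weyl chamber, and the third is found by induction on the rank. No case of the theorem is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonarchimedean local field of any characteristic, with residue field $\mathbb F_q$. Write $\Fb$ for its completed maximal unramified extension and $\sigma$ for the Frobenius. Let $G$ be a quasi-split connected reductive $F$-group, $B=TU$ a Borel subgroup, and $\Lambda$ the group of inertia coinvariants of $X_*(T)$. Let $K\subset G(\Fb)$ be the parahoric subgroup of a $\sigma$-fixed special point in the apartment of $T$, and put $\Gr=G(\Fb)/K$. For $b\in G(\Fb)$ and dominant $\mu\in\Lambda$ set $\ell(h)=h^{-1}b\sigma(h)$ and
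\[
 X_\mu(b)=\{hK\in \Gr\mid \ell(h)\in K\varpi^\mu K\},\qquad
 X_{\le\mu}(b)=\bigcup_{\mu'\le\mu}X_{\mu'}(b).
\]
The $\sigma$-centraliser $J=J_b(F)$ of $b$ acts on both varieties. One asks for their dimension, for the set $\Irr X_\mu(b)$ of irreducible components of top dimension, and for the connected components.

For unramified $G$ the dimension was found in \cite{GHKR,Vi06,Ha15,Zhu}. The description of $\Irr X_\mu(b)$ conjectured by Chen and Zhu was proved in special cases in \cite{XZ,HV} and in general in \cite{Nie22,ZZ}. The connected components were determined in \cite{Vi08,CKV,Nie18}. For parahoric level see \cite{HZ} and, in mixed characteristic and by $p$-adic methods, \cite{GLX}. Hamacher \cite{Ha20} treated all three questions for quasi-split $G$.

To state his result, let $\nu$ be the dominant Newton point of $b$ and $\defect(b)=\rk_FG-\rk_FJ_b$. Let $\lambda(b)$ be the best integral approximation of $\nu$ (\S\ref{ss-b}), and $\BB_\mu(\lambda(b))$ the Mirkovi\'c--Vilonen basis of the corresponding weight space (\S\ref{ss-mv}). We call $(b,\mu)$ \emph{HN-irreducible} if $X_{\le\mu}(b)\neq\emptyset$ and every simple coroot has a positive coefficient in $\mu^\diamond-\nu$, where $\mu^\diamond$ is the $\sigma$-average of $\mu$.

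\begin{thm}\label{thm-main}\leavevmode
\begin{enumerate}
\item If $X_\mu(b)\ne\emptyset$, then $\dim X_\mu(b)=\langle\rho,\mu-\nu\rangle-\frac12\defect(b)$.
\item There is a canonical bijection $J\backslash\Irr X_\mu(b)\to\BB_\mu(\lambda(b))$.
\item If $(b,\mu)$ is HN-irreducible, the connected components of $X_{\le\mu}(b)$ are its non-empty intersections with the connected components of $\Gr$.
\end{enumerate}
\end{thm}

In the introduction of \cite{Ha20} part (3) is printed with $X_\mu(b)$, while \S6 there deals with the closed variety. The latter is the correct reading. For $G=\mathrm{SL}_2$, $b=1$ and $\mu$ the simple coroot, $X_\mu(b)$ is an infinite disjoint union of copies of $\PP^1\smallsetminus\PP^1(\mathbb F_q)$.

The bijection in (2) is given by a single formula for all $b$. Let $P=MN$ be the standard parabolic subgroup defined by $\nu$, and take $b$ basic in $M$ with Newton point $\nu$.

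\begin{prop}\label{prop-explicit}
Let $z$ be any fixed point of $b\sigma$ in the reduced building of $M$, and let $C\in\Irr X_\mu(b)$. Consider the $h\in P(\Fb)$ for which $hK$ is a general point of $C$ and $h^{-1}z$ lies in the closed antidominant chamber. The points $\ell(h)K$ are dense in the closure of the Mirkovi\'c--Vilonen cycle attached to $C$.
\end{prop}

The proof of (1) and (2) in \cite{Ha20} reduces to superbasic $b$ and minuscule $\mu$. It uses the combinatorics of EL-charts, the Kato--Lusztig formula, and the count of components obtained in \cite{ZZ} from twisted orbital integrals. We need none of these. After the preliminary Sections~\ref{s-group} and~\ref{s-basic}, we attach in Section~\ref{s-fold} to each $y\in\Gr$ a $1$-Lipschitz self-map of a Weyl chamber. Whether it has a fixed point depends only on the semi-infinite orbit of $y$. In Section~\ref{s-irr} the existence of fixed points gives (1) and the surjectivity in (2), and the convexity of the fixed set gives the injectivity. In Section~\ref{s-cc} we prove (3) by induction on the rank, so that only two kinds of curves have to be written down for non-basic $b$.

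Several ideas are borrowed. McCammond, Thomas and Williams \cite{MTW} inverted the zeta map on parking functions by applying Brouwer's theorem to piecewise isometries of a Weyl chamber of type $A$. Proposition~\ref{prop-fix} is an analogue of their theorem for buildings. Passing through $\ell$ and Lang maps, orbit by orbit, is the method of \cite{GHKR,HV,Nie22,Ha20}, and for superbasic $b$ Proposition~\ref{prop-explicit} is the recipe of \cite{Nie22,Ha20}. The plan for (3), which is to prove that $J$ acts transitively on the components and then to compute a stabiliser, comes from \cite{Vi08,CKV,Nie18}. So do the shape of our curves and, in substance, Lemma~\ref{lem-exchange}. Affineness is used much as in \cite{Go,HZ}, and restriction of scalars is handled as in \cite{Zhu}.

We use Bruhat--Tits theory \cite{KP}, Kottwitz's classification \cite{Ko} and standard properties of affine Grassmannians, in particular \S\ref{ss-mv}. Three further results, none of them about affine Deligne--Lusztig varieties, are quoted from \cite{HH,Lu,He} in Section~\ref{s-cc}.

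\section{Group theoretical background}\label{s-group}

\subsection{}
We replace all schemes by their perfections and describe them by their $\overline{\mathbb F}_q$-points. The apartment of $T$ is identified with $V=\Lambda\otimes\mathbb R$ so that $K$ fixes $0$ and $\varpi^\lambda$ translates by $\lambda$. Each element of $U(\Fb)$ then fixes a translate of the antidominant chamber.

The walls in $V$ are the integral level sets of the roots of a reduced root system. Let $\rho$ be the half-sum of its positive roots, $W$ its Weyl group, $R\subset\Lambda$ its set of \emph{coroots} and $\Delta\subset R$ the set of simple ones. Fix a scalar product $(\,,\,)$ on $V$ invariant under $W$ and $\sigma$. The dominance order is taken with integral coefficients on $\Lambda$ and with real coefficients on $V$. A subscript $\sigma$ denotes coinvariants, and $\lambda^\diamond\in V$ is the $\sigma$-average of $\lambda$.

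Levi subgroups contain $T$ and, unless we say otherwise, are defined over $F$. A Levi subgroup $L$, with $B\cap L$ and $K_L=K\cap L(\Fb)$, satisfies the same hypotheses as $G$, and we mark its objects by an index $L$. Let $V_L$ be the span of $R_L$, let $\pi_L=\Lambda/\ZZ R_L$, and let $\kappa_L\colon L(\Fb)\to\pi_L$ be the Kottwitz map.

\subsection{}\label{ss-weights}
Let $\Pi(\mu)$ be the set of $\lambda\in\Lambda$ whose dominant conjugate is $\le\mu$. We use the following familiar properties of weights without further comment.

If $\lambda\in\Pi(\mu)$, $\beta\in R$ and $(\lambda,\beta)>0$, then $\lambda-\beta\in\Pi(\mu)$. If $\lambda\in\Pi(\mu)$ and $\lambda\ne\mu$, then $\lambda+\alpha\in\Pi(\mu)$ for some $\alpha\in\Delta$. If $\lambda\in\Pi(\mu)$ is $L$-dominant, then $\Pi_L(\lambda)\subset\Pi(\mu)$. Call $\lambda$ \emph{$L$-minuscule} if the roots of $L$ take only the values $0,\pm1$ on it. The $L$-minuscule elements of a class in $\pi_L$ are its shortest elements. They form one $W_L$-orbit, and they lie in $\Pi(\mu)$ whenever the class meets $\Pi(\mu)$.

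\subsection{}\label{ss-mv}
Put $\Gr_\mu=K\varpi^\mu K/K$ and $S_\lambda=U(\Fb)\varpi^\lambda K/K$. \emph{The intersection $S_\lambda\cap\Gr_\mu$ is non-empty if and only if $\lambda\in\Pi(\mu)$, and it is then of pure dimension $\langle\rho,\mu+\lambda\rangle$.} See \cite{MV,Zhu} for split groups and \cite{AGLR,vdH} in general. For $\bar\lambda\in\Lambda_\sigma$ the Mirkovi\'c--Vilonen basis is
\[
 \BB_\mu(\bar\lambda)=\bigsqcup_{\lambda\mapsto\bar\lambda}\Irr(S_\lambda\cap\Gr_\mu).
\]
Its identification with the combinatorial models does not involve $b$; see \cite{GL,vdH}. We write $\inv(gK,g'K)=\mu$ if $g^{-1}g'\in K\varpi^\mu K$. By the criterion above,
\begin{equation}\label{eq-iwasawa}
 x\in S_\lambda,\quad x'\in S_{\lambda'},\quad \inv(x,x')\le\mu
 \quad\Longrightarrow\quad \lambda'-\lambda\in\Pi(\mu).
\end{equation}

\section{Basic properties of $\sigma$-conjugacy classes}\label{s-basic}

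\subsection{}\label{ss-b}
For a $\sigma$-orbit $O\subset\Delta$ let $\alpha_O\in V$ be the average of its elements. As in \cite{HV}, $\lambda(b)$ is the unique element of $\Lambda_\sigma$ that has the same image as $b$ in $(\pi_G)_\sigma$ and satisfies
\[
 \nu-\lambda(b)^\diamond=\sum_O c_O\alpha_O\qquad\text{with } 0\le c_O<1 .
\]

Within its $\sigma$-conjugacy class we choose $b\in M(\Fb)$, basic with Newton point $\nu$, such that $b$ normalises $T$ and $\Phi=b\sigma$ stabilises an $M$-alcove $\af\subset V$. Then $J\subset M(\Fb)$. If $w\sigma$ is the linear part of $\Phi$ on $V$, then $V^{w\sigma}$ is spanned by the cocharacters of a maximal split torus of $J_b$.

Take a generic $\xi\in V^{w\sigma}$. After $\sigma$-conjugating $b$ by $W_M$ we may assume that $\xi$ is $M$-dominant. Then so is $\sigma\xi=w^{-1}\xi$, whence $\xi=\sigma\xi=w\xi$. The centraliser $M_0$ of $\xi$ in $M$ is therefore a standard Levi subgroup containing $b$. Since $\xi$ is generic, $V^{w\sigma}=(V_{M_0}^\perp)^\sigma$. Hence $\defect(b)=|\Delta_{M_0}/\sigma|$.

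\begin{lem}\label{lem-lambda}\leavevmode
\begin{enumerate}
\item The elements $\lambda(b)$ and $b$ have the same image in $(\pi_{M_0})_\sigma$, and $\langle\rho,\nu-\lambda(b)^\diamond\rangle=\frac12\defect(b)$.
\item Let $L\supset M_0$ be a Levi subgroup with $X^L_{\le\lambda}(b)\ne\emptyset$. Then $\Pi_L(\lambda)$ contains a lift of $\lambda(b)$. In the expansion of $\lambda^\diamond-\nu$ in $\Delta_L$, the elements of $\Delta_{M_0}$ have positive coefficients.
\end{enumerate}
\end{lem}

\begin{proof}
The $\sigma$-orbits of irreducible components of $R_{M_0}$ can be treated separately. Fix one, of size $d$. The $M_0$-alcove containing $\af$ is $\Phi$-stable. On the simplex belonging to one of the $d$ components, $\Phi^d$ has a single fixed point, so it permutes the vertices cyclically. Thus the component has type $A_{n-1}$, and $\Phi^d$ acts on its affine Dynkin diagram as a rotation of order $n$. The Iwahori--Weyl group acts by rotations, so $\sigma^d$ is trivial on the component.

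Identify the $d$ components by means of $\sigma$. An element $\chi\in\Lambda$ projects to $d$ elements of $\ZZ^n/\ZZ(1,\dots,1)$, and their sum $s(\chi)$ depends only on the image of $\chi$ in $\Lambda_\sigma$. Let $\chi$ run through the elements of $\Lambda_\sigma$ over $\kappa_{M_0}(b)$. Then $s(\chi)$ runs through the vectors $(s_i)$ with a fixed coordinate sum $m$, and $m$ is prime to $n$ because the rotation has order $n$. The coefficients of $\nu-\chi^\diamond\in V_{M_0}$ at the relevant $\alpha_O$ are $im/n-(s_1+\dots+s_i)$ for $0<i<n$. For
\[
 s_i=\lfloor im/n\rfloor-\lfloor(i-1)m/n\rfloor
\]
they are $\frac1n,\dots,\frac{n-1}n$ in some order. This choice therefore gives $\lambda(b)$. The $n-1$ coefficients add up to $(n-1)/2$, which proves (1).

In (2), the set $\Pi_L(\lambda)$ meets a class in $\pi_{M_0}$ over $\kappa_{M_0}(b)\in(\pi_{M_0})_\sigma$, by \eqref{eq-iwasawa}. So it contains the $M_0$-minuscule elements of this class. These are given by $d$ vectors of zeros and ones, with prescribed numbers of ones. If we let the ones fill $d$ consecutive intervals of $\ZZ/n$, the entries of the sum differ by at most $1$. The same holds for the $s_i$ above, so a simultaneous permutation of coordinates produces a lift $\chi$ of $\lambda(b)$. Let $\chi'\le\lambda$ be its $M_0$-dominant conjugate. The vector $\chi'^\diamond-\nu\in V_{M_0}$ is $M_0$-dominant, so its coefficients at the $\alpha_O$, $O\subset\Delta_{M_0}$, are $\ge0$. They are not integers, so they are positive.
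\end{proof}

\subsection{}
Let $\Bc\supset V_M$ be the reduced building of $M$ over $\Fb$. We extend $\kappa_M$ and the action on $\Bc$ to $P(\Fb)$, trivially on $N(\Fb)$. For $v\in\Bc$ let $M_v\subset M(\Fb)$ be its parahoric subgroup, and put
\[
 H_v=N(\Fb)M_v=\{h\in P(\Fb)\mid hv=v,\ \kappa_M(h)=0\}.
\]
This group depends only on the facet of $v$. A bounded subset of $\Gr$ meets finitely many $H_v$-orbits.

\begin{lem}\label{lem-lang}
Let $g\in\ell(M(\Fb))$ and $v\in V_M$ satisfy $g\sigma v=v$. Put $\varphi(h)=g\sigma(h)g^{-1}$ and $\mathcal L(h)=h^{-1}\varphi(h)$. Then $H_v$ is an increasing union of connected pro-algebraic groups $H^r=N^r\rtimes M_v$, $r\in\ZZ$, with
\[
 \varphi(H^{r+1})=H^r,\qquad \dim H^{r+1}/H^r=\langle2\rho,\nu\rangle .
\]
The map $\mathcal L$ is an automorphism of the scheme $N^r$. On each congruence quotient of $H^r$ it is a finite Galois cover, whose group is the image of $M_v^\varphi$.
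\end{lem}

\begin{proof}
On the factor $V_M^\perp$ of the extended building, $g\sigma$ acts as $\sigma$ followed by a translation with average $\nu$. So $v$ has a lift $\tilde v\in V$ with $g\sigma\tilde v=\tilde v+\nu$. Let $N^r\subset N(\Fb)$ be the stabiliser of $\tilde v-r\nu$ in the building of $G$, and define congruence subgroups by the Moy--Prasad filtration at this point. Then $\varphi(H^{r+1})=H^r$, so $\dim H^{r+1}/H^r$ is independent of $r$. Counting affine roots gives $\dim H^r/H^0=r\langle2\rho,\nu\rangle+O(1)$, which determines its value.

Since $\varphi$ contracts $N^r$, the map $u\mapsto(u\,\varphi(u)\,\varphi^2(u)\cdots)^{-1}$ is inverse to $\mathcal L$ on $N^r$. The last claim follows from $\mathcal L(nm)=m^{-1}\mathcal L(n)\varphi(m)$ and Lang's theorem for $M_v$ and its congruence subgroups.
\end{proof}

\begin{cor}\label{cor-class}
An element $g\in P(\Fb)$ lies in $\ell(P(\Fb))$ if and only if $g\sigma$ has a fixed point in $\Bc$ and $\kappa_M(g)=\kappa_M(b)$ in $(\pi_M)_\sigma$.
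\end{cor}

\begin{proof}
By the lemma, $\ell(N(\Fb)m)=N(\Fb)\ell(m)$ for $m\in M(\Fb)$, so we may assume $g\in M(\Fb)$. Then $g\sigma$ has a fixed point exactly when $g$ is basic, and basic classes are classified by $\kappa_M$.
\end{proof}

\section{Folding the building}\label{s-fold}

\subsection{}
The closed antidominant chamber $D\subset V_M$ meets every $K_M$-orbit in $\Bc$ exactly once. Let $\fold\colon\Bc\to D$ be the resulting map. It commutes with $\sigma$. It is isometric on each closed alcove, and hence $1$-Lipschitz. Given $y\in\Gr$, write $y=gK$ with $g\in P(\Fb)$ and define
\[
 f_y\colon D\to D,\qquad f_y(v)=\fold\bigl((g\sigma)^{-1}v\bigr).
\]
This map is $1$-Lipschitz and independent of the choice of $g$. Varying $g$ in $gK_M$ shows that
\begin{equation}\label{eq-fix}
 f_y(v)=v\iff y=gK\text{ for some $g\in P(\Fb)$ with }g\sigma v=v .
\end{equation}

\begin{prop}\label{prop-fix}
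Let $y\in S_\lambda$, where $\lambda$ and $b$ have the same image in $(\pi_M)_\sigma$. The fixed set of $f_y$ is convex, and it is non-empty if and only if $\lambda^\diamond\le\nu$. In that case, for $y$ in a bounded subset of $S_\lambda$, it meets a compact set independent of $y$.
\end{prop}

\begin{proof}
A $1$-Lipschitz self-map of a Euclidean convex set that fixes two points also fixes the segment between them. This proves convexity.

Let $\lambda_M$ be the projection of $\lambda$ to $V_M$, so that $\lambda_M^\diamond=\lambda^\diamond-\nu$. For $v\in V_M$ and $\alpha\in\Delta_M$ write $v_\alpha$ for the coefficient of $\alpha$ in $v$. Put $f=\sigma f_y$. Then $f(v)=\fold(\varpi^{-\lambda}uv)$ for some $u\in U_M(\Fb)$, which stays bounded when $y$ does. We claim that for all $v\in D$
\begin{enumerate}
\item[(a)] $f(v)\le v-\lambda_M$,
\item[(b)] $|f(v)-v|\le c$,
\item[(c)] $f(v)_\alpha=(v-\lambda_M)_\alpha$ if $(\alpha,v)\le-c'$,
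\end{enumerate}
where $c,c'$ depend only on $\lambda$ and a bound for $u$.

For (a), apply the $U_M(\Fb)$-invariant retraction $\Bc\to V_M$ to the geodesic from $0$ to $\varpi^{-\lambda}uv$. The result is a path from $0$ to $v-\lambda_M$ whose velocities are $W_M$-conjugates of the antidominant vector $f(v)$, and so are $\ge f(v)$.

For (b), note that $u$ fixes a translate of $D$. So $\varpi^{-\lambda}u$ moves the points of $D$ a bounded distance, and folding does not increase this distance.

For (c), let $M'$ be the Levi subgroup over $\Fb$ with simple coroots $\Delta_M\smallsetminus\{\alpha\}$. Write $u=u'n$ with $u'\in M'(\Fb)$ and $n$ in the unipotent radical. For large $c'$ the element $n$ fixes $v$. Folding $\varpi^{-\lambda}u'v$ by $K_{M'}$ gives an $M'$-antidominant $v'\in V_M$ with $v'_\alpha=(v-\lambda_M)_\alpha$ and $|v'-v|\le c$. For large $c'$ this forces $(\alpha,v')\le0$, so $v'=f(v)$.

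Now if $f(v)=\sigma v$, averaging (a) over $\sigma$ gives $\lambda_M^\diamond\le0$.

Conversely, suppose $\lambda_M^\diamond\le0$. Choose $a\in V_M$ with $a-\sigma a=\lambda_M-\lambda_M^\diamond$, so that $a-\lambda_M\ge\sigma a$. By adding a $\sigma$-fixed vector we make all $(\alpha,a)$, $\alpha\in\Delta_M$, very negative compared with $c,c',\lambda$. The set $D_a=\{v\in D\mid v\ge a\}$ is compact, convex and non-empty. For $v\in D_a$ and $\alpha\in\Delta_M$ we have $f(v)_\alpha\ge(a-\lambda_M)_\alpha$. Indeed, if $(\alpha,v)\le-c'$, this follows from (c). Otherwise $(\alpha,\alpha)(v-a)_\alpha\ge(\alpha,v-a)$ is very large, and it follows from (b). Hence $f(v)\ge\sigma a$, that is, $f_y(D_a)\subset D_a$. Brouwer's theorem gives a fixed point in $D_a$.
\end{proof}

\section{Dimension and irreducible components}\label{s-irr}

\subsection{}
For $z\in\Bc^\Phi$ and $v\in D$ consider the set
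\[
 \{h\in P(\Fb)\mid hv=z,\ \ell(h)\in K\varpi^\mu K\}.
\]
Its elements with a given value of $\kappa_M$ lie in one coset $h_0H_v=H_zh_0$, where $h_0\in M(\Fb)$. We call the irreducible components of these subsets the \emph{pieces over $(z,v)$}. The group $J$ permutes the pieces. To a piece $E$ we attach
\[
 C_E=EK/K\subset X_\mu(b)\qquad\text{and}\qquad Z_E=\ell(E)K/K\subset\Gr_\mu .
\]

\begin{lem}\label{lem-pieces}\leavevmode
\begin{enumerate}
\item The map $E\mapsto C_E$ is a bijection from the pieces in $h_0H_v$ to the irreducible components of the variety $X_\mu(b)\cap H_zh_0K/K$. The corresponding $Z_E$ are exactly the irreducible components of $\Gr_\mu\cap H_v\ell(h_0)K/K$.
\item $\dim Z_E=\dim C_E+\langle2\rho,\nu\rangle$.
\item If $E,E'$ are pieces over $(z,v),(z',v)$ with $\overline{Z_E}=\overline{Z_{E'}}$, then $E'=jE$ for some $j\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
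Apply Lemma~\ref{lem-lang} to $g=\ell(h_0)$, noting that $\ell(h_0h)=\mathcal L(h)g$. The stabilisers in $H_v$ of the points $K$ and $gK$ are the connected groups $A=H_v\cap K$ and $\varphi(A)$. Choose $r$ so large that $H^r$ contains them and the bounded set $Y=\{h\in H_v\mid hg\in K\varpi^\mu K\}$. Then $\mathcal L^{-1}(Y)\subset H^r$ as well. In a large congruence quotient of $H^r$ we get a diagram of varieties
\[
 X_\mu(b)\cap H_zh_0K/K\longleftarrow\mathcal L^{-1}(Y)
 \xrightarrow{\ \mathcal L\ }Y\longrightarrow\Gr_\mu\cap H_vgK/K .
\]
The outer maps are torsors under the images of $A$ and $\varphi(A)$. The middle one is a finite Galois cover, whose group is a quotient of $h_0^{-1}(J\cap H_z)h_0$. This gives (1). It also shows that $\dim Z_E-\dim C_E$ equals
\[
 \dim H^r/\varphi(A)-\dim H^r/A=\dim H^{r+1}/A-\dim H^r/A=\langle2\rho,\nu\rangle .
\]

In (3), the sets $Z_E$ and $Z_{E'}$ meet, so they lie in one $H_v$-orbit and are equal. Both $\ell(E)$ and $\ell(E')$ are then the preimage of $Z_E$ in $H_vg=\{g'\in P(\Fb)\mid g'\sigma v=v,\ \kappa_M(g')=\kappa_M(g)\}$. The fibres of $\ell$ are $J$-orbits, so after translating $E'$ we may assume that it meets $E$. Now $E$ and $E'$ lie in the same coset and over the same component of $Y$. The Galois group carries one to the other.
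\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} (1), (2) and Proposition~\ref{prop-explicit}]
\emph{Step 1: the dimension.}
Fix $z\in\Bc^\Phi$. Every point of $\Gr$ can be written as $hK$ with $h\in P(\Fb)$ and $h^{-1}z\in D$. So the $C_E$ with $E$ over $(z,\cdot)$ cover $X_\mu(b)$, and a bounded set meets finitely many of them. Thus each irreducible component $C$ of $X_\mu(b)$ is the closure of $C_E$ for a unique such piece $E=E(C,z)$.

Let $\Sc$ be the union of all the $Z_E$. By \eqref{eq-fix} and Corollary~\ref{cor-class}, a point $y\in S_\lambda\cap\Gr_\mu$ lies in some $Z_E$ with $E$ over $(\cdot,v)$ if and only if $f_y(v)=v$ and $\lambda$ has the same image as $b$ in $(\pi_M)_\sigma$. Proposition~\ref{prop-fix} therefore gives
\[
 \Sc=\bigsqcup_\lambda S_\lambda\cap\Gr_\mu ,
\]
where $\lambda$ runs over the elements with this image and with $\lambda^\diamond\le\nu$. It also shows that finitely many $Z_E$ cover $\Sc$, since a compact set meets finitely many facets.

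By Lemma~\ref{lem-lambda}~(1), these $\lambda$ are the elements whose image in $\Lambda_\sigma$ is $\lambda(b)$ minus a sum of elements of $\Delta_M$. If $X_\mu(b)$ is empty, so are $\Sc$ and $\BB_\mu(\lambda(b))$. Otherwise $\Pi(\mu)$ contains a lift of $\lambda(b)$, by Lemma~\ref{lem-lambda}~(2). By \S\ref{ss-mv}, the top-dimensional components of $\overline\Sc$ are then the closures of the elements of $\BB_\mu(\lambda(b))$. Lemmas~\ref{lem-pieces}~(2) and~\ref{lem-lambda}~(1) give
\[
 \dim X_\mu(b)=\langle\rho,\mu+\lambda(b)^\diamond\rangle-\langle2\rho,\nu\rangle
 =\langle\rho,\mu-\nu\rangle-\tfrac12\defect(b).
\]
Moreover, $C_E$ has top dimension exactly when $Z_E$ does.

\emph{Step 2: the map.}
For $C\in\Irr X_\mu(b)$ put $Z(C)=\overline{Z_{E(C,z)}}$. We show that this does not depend on $z$. As $\Bc^\Phi$ is convex, it suffices to compare $z$ and $z'$ when $z$ lies in the closure of the facet of $z'$. Let $E'=E(C,z')\subset H_{z'}h_0$. We have $H_{z'}\subset H_z$, and $v=h_0^{-1}z$ lies in the closed facet of $h_0^{-1}z'$, hence in $D$. So $E'$ is contained in a piece $E$ over $(z,v)$, which must be $E(C,z)$. The irreducible sets $Z_{E'}\subset Z_E$ have the same dimension, and hence the same closure.

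Since $Z_{jE}=Z_E$, it follows that $Z(jC)=Z(C)$ for $j\in J$. We obtain a map $J\backslash\Irr X_\mu(b)\to\BB_\mu(\lambda(b))$, described by Proposition~\ref{prop-explicit} and surjective by Step~1. It is canonical: any two basic representatives in $M(\Fb)$ with Newton point $\nu$ are $\sigma$-conjugate under $M(\Fb)$, and this transports pieces without changing $Z_E$.

\emph{Step 3: injectivity.}
Let $E_0,E_1$ be pieces over $(\cdot,v_0),(\cdot,v_1)$ such that $Z_{E_0}$ and $Z_{E_1}$ have top dimension and the same closure $Z$. Put $Z^\circ=Z_{E_0}\cap Z_{E_1}$. For $y\in Z^\circ$ the map $f_y$ fixes $v_0$ and $v_1$, hence every $v\in[v_0,v_1]$. For each such $v$, finitely many $Z_E$ with $E$ over $(\cdot,v)$ therefore cover $Z^\circ$, and one of them has closure $Z$. By Lemma~\ref{lem-pieces}~(3), the $J$-orbit $\mathcal C(v)$ of the corresponding component $\overline{C_E}$ depends only on $v$. It remains to see that $\mathcal C$ is locally constant on the segment.

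Let $v,v'\in[v_0,v_1]$, with $v$ in the closed facet of $v'$. Let $E'$ be a piece over $(z',v')$ with $\overline{Z_{E'}}=Z$, and let $C=\overline{C_{E'}}$. Choose $h\in E'$ with $y=\ell(h)K\in Z^\circ$. The isometry $(\ell(h)\sigma)^{-1}$ fixes $v'$, so it preserves the closed facet of $v'$, which lies in $D$. It therefore sends $v$ to $f_y(v)=v$. Thus $z=hv$ lies in $\Bc^\Phi$ and in the closed facet of $z'$. By Step~2, the piece $E=E(C,z)$ lies over $(z,v)$ and has $\overline{Z_E}=Z$. Hence $\mathcal C(v)=\mathcal C(v')$.
\end{proof}

\section{Connected components}\label{s-cc}

\subsection{}
Let $(b,\mu)$ be HN-irreducible. Put $X=X_{\le\mu}(b)$ and $\Pi=\Pi(\mu)$, and write $x\sim x'$ if $x,x'$ lie in the same connected component of $X$. We prove Theorem~\ref{thm-main}~(3) by induction on $|\Delta/\sigma|$; for tori there is nothing to show.

Each connected component of $\Gr$ maps isomorphically to one for the adjoint group, and this identifies the non-empty intersections with the affine Deligne--Lusztig varieties. So we may assume that $G$ is a restriction of scalars of an absolutely simple adjoint group $G'$. Let $d$ be the residue degree. Then $X$ consists of the chains $(x_1,\dots,x_d)$ in $\Gr_{G'}$ with $\inv(x_i,x_{i+1})\le\mu_i$, where $x_{d+1}=\Phi^dx_1$. Projection to $x_1$ is a proper map to the variety for $G'$ and $\sum\mu_i$, which again comes from an HN-irreducible pair. Its fibres are fibres of the convolution map of Schubert varieties, so they are non-empty and connected. (They are images of Bott--Samelson fibres. These are connected by induction on the length, since the line of alcoves through a panel meets a Schubert variety in at most a point or lies in it.)

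We may thus assume that \emph{$G$ is adjoint and absolutely simple}. Let $e$ be the order of $\sigma$ on $\Lambda$. If $e>1$, then $e\le3$ and $R$ is simply laced, and we normalise $(\beta,\beta)=2$ for $\beta\in R$.

\subsection{}\label{ss-points}
We identify $\lambda\in\Lambda$ with $\varpi^\lambda K\in\Gr$. Let $L$ be $M$ or $M_0$, and let $\Pib$ be the image of $\Pi$ in $\pi_L$. Each $\omega\in\pi_L$ has a unique lift $p_\omega\in\Lambda$ in the closure of the $L$-alcove containing $\af$. We have $\Phi p_\omega=p_{\Phi\omega}$, where $\Phi\omega=\kappa_L(b)+\sigma\omega$. Differences of the $p_\omega$ are $L$-minuscule, so
\begin{equation}\label{eq-p}
 \inv(p_\omega,\Phi p_{\omega'})\le\mu\iff\Phi\omega'-\omega\in\Pib .
\end{equation}
In particular $p_\omega\in X$ if and only if $\partial\omega\coloneqq\Phi\omega-\omega$ lies in $\Pib$. If $\omega'-\omega$ is non-zero and is the class of a short coroot, then $p_{\omega'}-p_\omega$ is a short coroot, since these are the shortest non-zero vectors of $\ZZ R$. (In the simply laced case all coroots count as short.) For every $\xi\in\pi_L^\sigma$, Lang's theorem provides an element of $J\cap L(\Fb)$ that maps each $p_\omega$ to $p_{\omega+\xi}$.

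Scalar products of elements of $\pi_L$ are computed after projecting to $V_L^\perp$. Let $\kappa\in\Pib$, and let $\beta\in\pi_L$ be the class of a coroot. If $\kappa-\beta\notin\Pib$, then $(\chi,\tilde\beta)\le0$ for all lifts $\chi\in\Pi$ of $\kappa$ and $\tilde\beta\in R$ of $\beta$. Averaging over $W_L$ gives:
\begin{itemize}
\item[$(*)$] If $\kappa-\beta\notin\Pib$, then $(\kappa,\beta)\le0$, with equality only if all the products $(\chi,\tilde\beta)$ vanish.
\end{itemize}

\begin{lem}\label{lem-retract}
Every connected component of $X$ contains a point $jp_\omega$ with $j\in J$ and $\omega\in\pi_M$.
\end{lem}

\begin{proof}
Let $nmK\in X$ with $n\in N(\Fb)$, $m\in M(\Fb)$. The set of $u\in N(\Fb)$ with $m^{-1}ub\sigma(m)\in\overline{K\varpi^\mu K}$ is closed and bounded. It is stable under conjugation by the Teichm\"uller points of a multiple of $\nu$, and this action contracts it to $1$. So it is connected and contains $1$. By Lemma~\ref{lem-lang} the same holds for its preimage under $u\mapsto u^{-1}\Phi u\Phi^{-1}$. Hence $nmK\sim mK$.

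Let $I\subset M(\Fb)$ be the Iwahori subgroup of $\af$. In the connected component of $mK$ in $X\cap\Gr_M$ choose $x$ with $\dim Ix$ minimal. The stabilisers $A,A'\subset I$ of $x$ and $\Phi x$ are connected and have the same codimension. The set
\[
 \{ix\mid i\in I,\ i^{-1}\Phi i\Phi^{-1}\in AA'\}
\]
lies in $X$, and by Lang's theorem it has pure dimension $\dim AA'/A'$. The closure of one of its irreducible components through $x$ is projective. By minimality it lies in the affine variety $Ix$, so it is a point. Thus $A=A'$.

Let $\mathfrak c$ be the alcove of $\Bc$ nearest to $\af$ among those containing the vertex of $x$. Then $A$ is the stabiliser of $\mathfrak c$ in $I$, and the alcoves fixed by $A$ are those on minimal galleries from $\af$ to $\mathfrak c$. So $A$ determines $\mathfrak c$, and $\Phi\mathfrak c=\mathfrak c$. Since $J$ is transitive on $\Phi$-stable alcoves, $\mathfrak c=j\af$ for some $j\in J$, and $j^{-1}x$ is one of the $p_\omega$.
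\end{proof}

If $p,p'\in\Lambda$ differ by a short coroot, they lie on a line $\overline{pp'}\cong\PP^1$ in $\Gr$, swept out by the root groups of the wall halfway between them.

\begin{lem}\label{lem-lines}
Let $\overline{p_1p_2}$ and $\overline{p_1'p_2'}$ be two such lines. If all four differences $p'_j-p_i$ lie in $\Pi$, then $\inv(x,x')\le\mu$ for all $x\in\overline{p_1p_2}$ and $x'\in\overline{p'_1p'_2}$.
\end{lem}

\begin{proof}
Let $I\subset K$ be the Iwahori subgroup of an alcove of $V$, let $s$ be the simple reflection outside $W$, and put $Q=I\cup IsI$. There is $w$ in the Iwahori--Weyl group with $p_1=wK$, $p_2=wsK$ and $\overline{p_1p_2}=wQK/K$. Choose $w'$ likewise for the second line. Now $Qw^{-1}w'Q$ is the union of the double cosets $Is^iw^{-1}w's^jI$ with $i,j\in\{0,1\}$.
\end{proof}

\begin{lem}\label{lem-exchange}
Let $R$ be simply laced, let $\lambda\ne\lambda'$ be in $\Pi$, and put $\delta=\lambda'-\lambda$. There is $\gamma\in R$ with $(\gamma,\delta)\ge2$ and $\lambda+\gamma,\ \lambda'-\gamma\in\Pi$. In type $A$ one can take $\gamma=\epsilon_i-\epsilon_j$ with $\delta_i>0>\delta_j$, in coordinates with $\sum\delta_i=0$.
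\end{lem}

\begin{proof}
In type $A$, a translate of $\Pi$ is the set of lattice points of a permutohedron, and hence the set of bases of a discrete polymatroid. The claim is then the symmetric exchange property of such bases \cite[Thm.~4.1]{HH}.

In general, any $\gamma$ with $(\gamma,\lambda)<0<(\gamma,\lambda')$ will do. If there is none, $\lambda$ and $\lambda'$ lie in a common closed chamber, which we may take to be the dominant one. Write $\delta=\delta_+-\delta_-$ with $\delta_\pm\ge0$ of disjoint supports. By symmetry we may assume $\delta_+\ne0$. Write $\delta_+$ as a sum of as few positive coroots as possible, and let $\gamma$ be one of them. No two summands form an obtuse angle, so $(\gamma,\lambda')\ge(\gamma,\delta)\ge(\gamma,\delta_+)\ge2$. Thus $\lambda'-\gamma\in\Pi$.

The element $\chi=\lambda+\gamma$ satisfies $\chi\le\lambda+\delta_+\le\mu$, and $(\chi,\beta)\ge-1$ for all positive $\beta\in R$. If $(\chi,\alpha)=-1$ for some $\alpha\in\Delta$, then $\alpha$ occurs in $\mu-\chi$, and $s_\alpha\chi=\chi+\alpha$ is again $\le\mu$ with all these products $\ge-1$. Repeating this, we reach a dominant conjugate of $\chi$ that is $\le\mu$.
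\end{proof}

\begin{prop}\label{prop-trans}
The group $J$ acts transitively on $\pi_0(X)$.
\end{prop}

\begin{proof}
For a lift $\lambda\in\Pi$ of $\lambda(b)$, choose $\omega\in\pi_M$ such that $\partial\omega$ is the class of $\lambda$. The image $[\lambda]$ of $p_\omega$ in $J\backslash\pi_0(X)$ is independent of this choice. Every orbit is of the form $[\lambda]$, by Lemma~\ref{lem-retract} and by Lemma~\ref{lem-lambda}~(2) applied to $M$. For $\gamma\in R$ and $\gamma'=\sigma^{\pm1}\gamma$ we have
\begin{equation}\label{eq-move}
 \lambda+\gamma,\ \lambda-\gamma',\ \lambda+\gamma-\gamma'\in\Pi
 \quad\Longrightarrow\quad[\lambda]=[\lambda+\gamma-\gamma'].
\end{equation}
Indeed, put $\beta=\gamma'$ if $\gamma=\sigma\gamma'$, and $\beta=-\gamma$ otherwise. By \eqref{eq-p} and Lemma~\ref{lem-lines}, the points $p_\omega$ and $p_{\omega+\beta}$ are equal or the line through them lies in $X$.

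Suppose that $[\lambda]\ne[\lambda']$, with $\delta=\lambda'-\lambda$ as short as possible. Then $\delta\in\ZZ R$ and $\delta^\diamond=0$, so $e>1$. Take $\gamma$ as in Lemma~\ref{lem-exchange}; it is not fixed by $\sigma$. There is $\gamma'=\sigma^{\pm1}\gamma$ with
\[
 (\gamma',\delta)\le-2,\qquad(\gamma,\gamma')\in\{0,-1\},\qquad 2(\gamma,\gamma')-(\gamma',\delta)>0 .
\]
If $e=3$, the conjugates of $\gamma$ are orthogonal, and their products with $\delta$ are even and add up to $0$; so one of them works. If $e=2$, take $\gamma'=\sigma\gamma$, so that $(\gamma',\delta)=-(\gamma,\delta)$. It is orthogonal to $\gamma$ unless the type is $A_{2n}$ and $\gamma$ involves the middle coordinate. In that case $(\gamma,\gamma')=-1$. But $\delta$ is a palindromic vector with sum $0$, so its middle coordinate is even, and $(\gamma,\delta)\ge3$.

The last displayed inequality says that $(\gamma',\lambda+\gamma)+(-\gamma',\lambda'-\gamma)>0$. By symmetry we may assume $(\gamma',\lambda+\gamma)>0$. Then also $(\gamma',\lambda)>0$, so \eqref{eq-move} applies. Since $|\delta-\gamma+\gamma'|^2\le|\delta|^2-8+6$, this contradicts the choice of $\delta$.
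\end{proof}

It now suffices to find a connected component of $X$ that is stable under $J^0=J\cap\ker\kappa_G$.

\begin{lem}\label{lem-basic}
If $b$ is basic, the component of any $p=p_\omega\in X$, $\omega\in\pi_G$, is stable under $J^0$.
\end{lem}

\begin{proof}
Let $I$ be the Iwahori subgroup of $\af$. The group $J^0$ is generated by $J\cap I$, which fixes $p$, and by the groups $J\cap Q$, where $Q$ is a parahoric subgroup generated by $I$ and the $\Phi$-orbit of a simple reflection $s$. The variety
\[
 \{hI\in Q/I\mid h^{-1}\Phi h\Phi^{-1}\in I\cup IsI\}
\]
contains the image of $J\cap Q$. It is the closure of a classical Deligne--Lusztig variety of Coxeter type, and such varieties are irreducible \cite{Lu,Go}. So it suffices to check that $hp\in X$ for its points $hI$. The relative position of $(hp,\Phi hp)$ is that of $(p,\Phi p)$ or $(p,s\Phi p)$. If $\Phi p\ne p$, then $s$ fixes one of these two vertices of $\af$, and the two positions agree. If $\Phi p=p$, then $sp-p$ is zero or a short coroot. It lies in $\Pi$, because $0\in\Pi$ and $\mu\ne0$.
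\end{proof}

\begin{lem}\label{lem-loop}
Suppose that $\Delta\smallsetminus\Delta_M$ is a single $\sigma$-orbit $O$, with sum $\ua$. Then there is $\omega\in\pi_M$ with $p_\omega\in X$ and $p_\omega\sim p_{\omega+\ua}$.
\end{lem}

\begin{proof}
We work in $\pi_M$. Let $d=|O|\le3$, and number $O$ periodically as $(\alpha_i)_{i\in\ZZ}$ with $\sigma\alpha_{i+1}=\alpha_i$. A non-empty sum of distinct elements of $O$ is the class of a short coroot: add up the simple coroots in a smallest connected subdiagram containing these elements and a short one. Two distinct elements of $O$ are adjacent or joined by a path in $\Delta_M$, so their scalar product in $\pi_M$ is negative. Moreover $(\nu,\alpha_i)>0$.

Climb by simple coroots in $\Pi$ from a lift of $\lambda(b)$ to $\mu$. By HN-irreducibility some step lies in $O$. The first such step gives $\kappa\in\Pib$ for which each $\kappa-\alpha_i$ is in the image of $\partial$. Choose $\omega_i\in\pi_M$ with $\omega_i=\omega_{i-1}+\alpha_i$ and $\partial\omega_0=\kappa-\alpha_0$, and put $p_i=p_{\omega_i}$. For all $i$ we have
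\[
 \Phi\omega_i-\omega_{i-1}=\kappa,\qquad\partial\omega_i=\kappa-\alpha_i,\qquad
 (\kappa,\ua)>(\kappa-\alpha_i,\ua)=(\nu,\ua)>0 .
\]
Let $A$ be the set of $i$ with $(\kappa,\alpha_i)\ge0$ and $\kappa-\alpha_i\in\Pib$. It is $d$-periodic. By $(*)$ it contains all $i$ with $(\kappa,\alpha_i)>0$, so it is non-empty. It suffices to join the points $p_i$ for two consecutive elements of $A$, which we renumber as $0$ and $r\le d$.

Put $\gamma=\alpha_1+\dots+\alpha_{r-1}$. The element $\Phi\omega_0-\omega_r=\kappa-\alpha_0-\gamma-\alpha_r$ lies in $\Pib$ by $(*)$. Indeed, it equals $(\kappa-\alpha_0)-\ua$ if $r=d$, it equals $\kappa-\ua$ if $r=d-1$, and it equals $(\kappa-\alpha_0)-\alpha_1$ if $(r,d)=(1,3)$. If also $\Phi\omega_r-\omega_0=\kappa+\gamma$ lies in $\Pib$, then $\overline{p_0p_r}\subset X$ by Lemma~\ref{lem-lines}, and we are done.

So assume $\kappa+\gamma\notin\Pib$. Then $r\ge2$, and $(\kappa,\gamma)\ge0$ by $(*)$. For $0<i<r$ it follows that $(\kappa,\alpha_i)=0$ and $\kappa-\alpha_i\notin\Pib$. Hence $(\kappa-\alpha_0,\gamma)>0$, and $\Phi\omega_0-\omega_{r-1}=\kappa-\alpha_0-\gamma$ lies in $\Pib$. Lemma~\ref{lem-lines} gives
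\begin{equation}\label{eq-twolines}
 \inv(x,\Phi x')\le\mu\qquad\text{for all }x\in\overline{p_{r-1}p_r},\ x'\in\overline{p_0p_r}.
\end{equation}

For $0<i<r$, the lifts $\chi=\Phi p_i-p_{i-1}$ and $\chi'=\Phi p_{i+1}-p_i$ of $\kappa$ are orthogonal, by $(*)$, to the lifts $\beta=p_i-p_{i-1}$ and $\beta'=\Phi p_{i+1}-\Phi p_i$ of $\alpha_i$. As $\chi'-\chi=\beta'-\beta$, this vector is zero. So $\Phi$ maps the pair $(p_i,p_{i+1})$ to the translate of $(p_{i-1},p_i)$ by $\chi$, which is orthogonal to $\beta$. For $1\le i\le r$ let $U_i$ be the affine root group fixing the half-apartment of points nearer to $p_{i-1}$ than to $p_i$. We have shown that $\Phi U_{i+1}\Phi^{-1}=U_i$ for $0<i<r$.

The differences of $p_0,\dots,p_r$ are the coroots of a Levi subgroup over $\Fb$ of type $A_r$. The orbit of $p_r$ under its parahoric subgroup at the barycentre of the $p_i$ is a projective space $\PP^r\subset\Gr$, with coordinate points $p_i=[\epsilon_i]$. An element $u_i\in U_i$ acts on it by an elementary matrix $\epsilon_i\mapsto\epsilon_i+t_i\epsilon_{i-1}$. Let $u_r\in U_r$ vary, and put $u_i=\Phi u_{i+1}\Phi^{-1}$. Then $t_i$ is a fixed non-zero multiple of $t_{i+1}^q$, and the points
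\[
 x=u_1\cdots u_rp_r=(t_1\cdots t_r:t_2\cdots t_r:\dots:t_r:1)
\]
form an irreducible curve through $p_r$ with $p_0$ in its closure. Put $g=u_2\cdots u_r$ and $g'=\Phi g\Phi^{-1}=u_1\cdots u_{r-1}$. Then
\[
 g'^{-1}x=u_rp_r\in\overline{p_{r-1}p_r},\qquad
 g^{-1}x=[\epsilon_r+t_1\cdots t_r\epsilon_0]\in\overline{p_0p_r}.
\]
Since $g'^{-1}\Phi x=\Phi g^{-1}x$, the curve lies in $X$ by \eqref{eq-twolines}.
\end{proof}

From now on $\Pib$, $\partial$ and $p_\omega$ refer to $M_0$. The next lemma uses the induction hypothesis.

\begin{lem}\label{lem-rankone}
Suppose that $\Delta\smallsetminus\Delta_{M_0}$ contains at least two $\sigma$-orbits. Let $\beta\in R\smallsetminus R_{M_0}$ be positive and let $\kappa\in\Pib$. Let $\omega,\omega'\in\pi_{M_0}$ differ by an integral combination of the $\sigma^i\beta$. If $\partial\omega$ and $\partial\omega'$ lie in $\Pib\cap\{\kappa-\sigma^i\beta\mid i\in\ZZ\}$, then $p_\omega\sim p_{\omega'}$.
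\end{lem}

\begin{proof}
Let $L$ be the Levi subgroup for which $V_L$ is spanned by $V_{M_0}$ and the $\sigma^i\beta$. Then $\Delta_L\smallsetminus\Delta_{M_0}$ is one $\sigma$-orbit, so the theorem holds for $L$. For $\tau\in\Pib$ let $\Pi_\tau\subset\Pi$ be the smallest set of the form $\Pi_L(\lambda)$ that contains the $M_0$-minuscule lifts of $\tau$. If $\Pi_L(\lambda)\supset\Pi_\kappa$ and $X^L_{\le\lambda}(b)\ne\emptyset$, then $(b,\lambda)$ is HN-irreducible for $L$. This follows from Lemma~\ref{lem-lambda}~(2) and from $\kappa^\diamond\equiv\nu+\beta^\diamond$ modulo $V_{M_0}$.

The same congruence shows that $(\kappa,\sigma^i\beta)>0$ for some $i$. Choose $\omega''\in\omega+\ZZ R_L$ with $\partial\omega''=\kappa-\sigma^i\beta$. By $(*)$ for $L$ we have $\Pi_{\partial\omega''}\subset\Pi_\kappa$. Write $\partial\omega=\kappa-\sigma^j\beta$. Either $(\kappa,\sigma^j\beta)>0$ or $(\partial\omega,\sigma^j\beta)<0$, so by $(*)$ one of $\Pi_\kappa$ and $\Pi_{\partial\omega}$ contains the other. Let $\Pi_L(\lambda)$ be the larger. Then $p_\omega$ and $p_{\omega''}$ lie in $X^L_{\le\lambda}(b)\subset X$ and in the same component of $\Gr_L$. Hence $p_\omega\sim p_{\omega''}$. In the same way $p_{\omega'}\sim p_{\omega''}$.
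\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} (3)]
By Lemma~\ref{lem-basic} we may assume $M\ne G$. Call $(L,\lambda)$ \emph{good} if $L\supset M_0$ is a standard Levi subgroup, $\lambda\in\Pi$ is $L$-dominant, and $(b,\lambda)$ is HN-irreducible for $L$. By Lemma~\ref{lem-lambda}~(2) and \S\ref{ss-points} there is a good pair with $L=M_0$. Choose a good pair with $L\ne G$ maximal, and then with $\lambda$ maximal.

As $\lambda\ne\mu$, there is $\alpha\in\Delta$ with $\lambda+\alpha\in\Pi$. The maximality of $\lambda$ gives $\alpha\notin\Delta_L$. Let $O$ be the $\sigma$-orbit of $\alpha$, let $\ua$ be its sum, and define $L'$ by $\Delta_{L'}=\Delta_L\cup O$. Let $\lambda'$ be the $L'$-dominant conjugate of $\lambda$ if $(\lambda,\alpha)<0$, and of $\lambda+\alpha$ otherwise. Then $\Pi_{L'}(\lambda')$ contains both $\lambda$ and $\lambda+\alpha$, so $(L',\lambda')$ is good. Hence $\Delta=\Delta_L\sqcup O$.

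For $\eta\in\pi_L$ let $Y_\eta\subset X$ be the part of $X^L_{\le\lambda}(b)$ in the component $\eta$ of $\Gr_L$. It is connected or empty, by induction. We claim that \emph{for some $\eta$ the sets $Y_\eta$ and $Y_{\eta+\ua}$ are non-empty and lie in one connected component $Y$ of $X$.} If $L=M_0$, then $L=M$, and this follows from Lemma~\ref{lem-loop}, after we replace $\lambda$ by the $M$-dominant minuscule lift of $\partial\omega$; the new pair is still good. Otherwise Lemma~\ref{lem-rankone} is available, and there are two cases.

\emph{Case $|O|=e$.}
Let $\chi\in\Pi_L(\lambda)$ be a lift of $\lambda(b)$. There is a coroot $\beta$, congruent modulo $\ZZ R_L$ to an element of $O$, with $\chi+\beta\in\Pi$. To see this, view $\Pi$ as the set of weights of an irreducible representation of the complex Lie algebra with root system $R$. The root vectors of such $\beta$ generate the nilradical of the parabolic subalgebra attached to $L$. The invariants of this nilradical have weights in $\mu+\ZZ R_L$, which does not contain $\chi$. Now choose $\omega$ such that $\partial\omega$ is the class of $\chi$. Apply Lemma~\ref{lem-rankone} with $\kappa=\partial\omega+\beta$ and $\omega'=\omega+\beta+\dots+\sigma^{e-1}\beta$.

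\emph{Case $O=\{\alpha\}$ and $e>1$.}
Here $-\alpha$ is $L$-dominant and $L$-minuscule. So the Iwahori subgroup $I\subset K_L$ of the dominant alcove at $0$ fixes the point $-\alpha$. Every element of $L(\Fb)$ is $\sigma$-conjugate under $K_L$ to an element of some $IwI$ with $w$ minimal in $W_Lw$; this is Lusztig's decomposition into stable pieces, see \cite[\S6.2]{He}. If such a $w$ lies in $W_L\varpi^{\lambda_1}W_L$ with $\lambda_1\le\lambda$ dominant, then $w\le\varpi^{\lambda_1}\le\varpi^\lambda$. So there is $g\in L(\Fb)$ with $\ell(g)\in\overline{I\varpi^\lambda I}$.

The points $x=g\varpi^{-\alpha}K_L$ and $x'=gK_L$ both lie in $X^L_{\le\lambda}(b)$. Moreover, $\inv_L(x,x')\in W_L\alpha$, and $\inv_L(x,\Phi x')$ is bounded by the $L$-dominant conjugate of $\lambda+\alpha$. Let $\omega,\omega'\in\pi_{M_0}$ be the classes of the semi-infinite orbits through $x,x'$. By \eqref{eq-iwasawa} for $L$, the points $p_\omega,p_{\omega'}$ lie in $X^L_{\le\lambda}(b)$, we have $\omega'=\omega+\beta$ with $\beta\in W_L\alpha$, and
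\[
 \kappa\coloneqq\Phi\omega'-\omega=\partial\omega+\sigma\beta=\partial\omega'+\beta
\]
lies in $\Pib$. Lemma~\ref{lem-rankone} gives $p_\omega\sim p_{\omega'}$. This proves the claim.

An element $j\in J\cap L(\Fb)$ maps $Y_\eta$ to $Y_{\eta+\kappa_L(j)}$. By \S\ref{ss-points}, $\kappa_L$ maps $J^0\cap L(\Fb)$ onto $\ker(\pi_L\to\pi_G)^\sigma=\ZZ\ua$. So the claim shows that the stabiliser $J_Y$ of $Y$ contains $J^0\cap L(\Fb)$. In particular it contains a subgroup of finite index in the maximal split torus of $J$ from \S\ref{ss-b}. Since $J_Y$ is open, it therefore contains all root subgroups of $J$ for this torus. These lie in $J^0$, and they generate a normal subgroup whose product with the centraliser $J\cap M_0(\Fb)$ of the torus is $J$. Hence $J^0\subset J_Y$, and Proposition~\ref{prop-trans} finishes the proof.
\end{proof}

\end{document}
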